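\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\KM}{\mathrm{K}^{\mathrm{M}}}
\newcommand{\ot}{\otimes}
\newcommand{\La}{\Lambda}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem*{kc}{Koszulity Conjecture}
\newtheorem{mkc}{Module Koszulity Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}

\begin{document}

\title[Koszulity for Higher Local Fields and Curves]
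{Koszulity of Galois Cohomology for Higher Local Fields
and Curves over Them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Milnor ring modulo $l$ of a higher local field of any
dimension is Koszul for every prime~$l$, and that so is the Milnor ring
of the function field of a curve over such a field when $l$ is
invertible in the last residue field. The appropriate roots of unity
are assumed to be present. In both cases the ideal of Steinberg
relations is a Koszul module over the exterior algebra, which yields the
Bogomolov--Positselski freeness conjecture for these fields. In the
second case the annihilator ideals are Koszul too. The proofs use the
Bloch--Kato filtration and regular models whose dual graphs have no
short cycles.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\medskip

\setcounter{subsection}{-1}
\subsection{{}}
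Fix a prime number $l$. For a field $E$, let $A(E)=\KM(E)/l$ be its
Milnor ring modulo~$l$, and let $\La(E)$ be the exterior algebra on
$A_1(E)=E^*/E^{*l}$. Call $E$ \emph{admissible} if $\chr E\ne l$ and $E$
contains a primitive root of unity of order~$l$, or of order~$4$ when
$l=2$. For such a field $A(E)$ is a quotient of $\La(E)$, and the norm
residue theorem~\cite{Voev} identifies it with the Galois cohomology
algebra $H^*(G_E,\Z/l)$.

For a graded algebra $B$ over $\F_l$ and a graded module $M$, put
$H_{i,j}(B,M)=\Tor^B_{i,j}(\F_l,M)$. The algebra is \emph{Koszul} if
$H_{i,j}(B,\F_l)=0$ for $j\ne i$. A module living in positive degrees is
\emph{Koszul} if $H_{i,j}(B,M)=0$ for $j\ne i+1$. Following his work
with Vishik~\cite{PV}, Positselski proposed three conjectures
\cite[Introduction]{Pos}, which we state for an admissible field~$E$.

\begin{kc}
The algebra $A(E)$ is Koszul.
\end{kc}

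\begin{mkc}
The augmentation ideal $A_+(E)$ is a Koszul module over $\La(E)$.
\end{mkc}

\begin{mkc}
Every principal ideal $cA(E)$ with $c\in A_1(E)$ is a Koszul module
over $A(E)$.
\end{mkc}

The first of the three predicts an elementary description of mixed Tate
motives with $\Z/l$-coefficients~\cite{Partin}. The second implies the
first, and also a form of Bogomolov's freeness
conjecture~\cite{Pbogom}. The third concerns Artin--Tate motives for
cyclic extensions~\cite{Partin}.

\subsection{{}}
The conjectures were proved in~\cite{Pos} for one-dimensional local and
global fields. It was also shown there that they pass from a residue
field to a Henselian discrete valuation field, provided that $l$ is
invertible in the residue field. For fields whose maximal pro-$l$ Galois
group is of elementary type, Koszulity of the algebra is proved
in~\cite{MPQT}, that of ideals generated in degree one in~\cite{MPPT},
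and Module Koszulity Conjecture~1 in~\cite{Feu}. Groups of elementary
type are finitely generated. These results do not cover the function
field of a $p$-adic curve, the field $\C((x,y))$, or a two-dimensional
local field with $l$ equal to its last residue characteristic.

\subsection{{}}
An \emph{$n$-dimensional local field over $k_0$} is the last term of a
sequence of fields $k_0,\dots,k_n$ in which each $k_i$, $i\ge1$, is a
complete discrete valuation field with residue field $k_{i-1}$. We allow
$n=0$. We prove the following two theorems.

\begin{thmA}
Let $K$ be a local field of any dimension over a finite field. Assume
that $K$ is admissible or has characteristic~$l$. Then $A_+(K)$ is a
Koszul $\La(K)$-module and the algebra $A(K)$ is Koszul. The same holds
for every admissible complete discrete valuation field with separably
closed residue field.
\end{thmA}

\begin{thmB}
Let $k_0$ be a finite field or a perfect pseudo-algebraically closed
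(PAC) field, with $\chr k_0\ne l$, and let $K$ be a local field of any
dimension over~$k_0$. Let $F$ be an admissible field which is algebraic
over either
\begin{enumerate}
\item the field $K(z)$ of rational functions, or
\item the fraction field of a two-dimensional excellent Henselian local
domain with residue field~$K$.
\end{enumerate}
Then all three conjectures hold for~$F$.
\end{thmB}

Algebraically closed fields are PAC. The fields in Theorem~B have
arbitrarily large cohomological dimension, and for the function fields
among them the group $F^*/F^{*l}$ is infinite. By
\cite[Theorem~2]{Pbogom}, the norm residue theorem and Module Koszulity
Conjecture~1 together imply the Bogomolov--Positselski conjecture. So we
obtain the following.

\begin{cor}
Let $E$ be an admissible field as in Theorem~A or~B. Then the field
obtained by adjoining to $E$ all $l$-power roots of all its elements has
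a free maximal pro-$l$ Galois group.
\end{cor}

We do not settle the conjectures for arbitrary fields. Nor do we treat
curves when $l=\chr k_0$, or fields without a square root of $-1$ when
$l=2$.

\subsection{{}}
Theorem~A rests on the fact that modules of differential forms have
linear resolutions over the exterior algebra on a $p$-basis. For
Theorem~B we induct on the dimension of~$K$, proving a stronger statement
about classes that vanish at finitely many places. The cohomology of $F$
is approximated by algebras attached to regular models. Such an algebra
is built from the cohomology of the components of the closed fiber, that
of the nodes, and the exterior face ring of the dual graph. The last
piece fails to be a Koszul module whenever the graph has a cycle
\cite[Subsection~1.7]{Pos}. However, a cycle of length $m$ affects only
the internal degrees $\ge m$, and blowing up makes cycles as long as we
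wish. So each internal degree is handled on a model of its own.

Our description of the algebra of a model is a variant of the
Mayer--Vietoris sequences of Harbater, Hartmann and Krashen~\cite{HHK}.
The device of breaking cycles of ramified components by blowing up is
due to Saltman~\cite{Sal}.

\subsection{{}}
Section~1 contains the homological algebra, and Section~2 the facts about
valued fields and models. Theorem~A is proved in Section~3. The
induction for Theorem~B starts in Section~4. Its step is prepared in
Section~5 and carried out in Section~6.

\Section{Preliminaries on Koszul Modules}

\subsection{Truncated Koszulity}
All algebras are graded $\F_l$-algebras $B=\F_l\oplus B_+$. If a module
$M$ lives in positive degrees, then $H_{i,j}(B,M)=0$ for $j\le i$. We
call such a module \emph{$N$-Koszul} if also $H_{i,j}(B,M)=0$ for
$i+1<j\le N$. We do not require $B$ to be Koszul; it is so exactly when
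$B_+$ is a Koszul module.

The class of $N$-Koszul modules is closed under extensions and direct
sums. Homology commutes with filtered colimits of pairs $(B,M)$. It does
not change when $B$ and $M$ are both tensored with the same exterior
algebra.

\subsection{Change of rings}\label{change}
The next lemma is a truncated form of results in
\cite[Section~6]{Pbogom}.

\begin{lem}
Let $M$ be a module over an algebra $C$, living in positive degrees.
\begin{enumerate}
\item Let $B\to C$ be a surjective morphism whose kernel $I$ is
$N$-Koszul over~$B$. If $M$ is $N$-Koszul over $C$, then it is
$N$-Koszul over~$B$.
\item Let $C$ be supercommutative, with $C_+$ being $N$-Koszul over
$B=\La(C_1)$. If $M$ is $N$-Koszul over $B$, then it is $N$-Koszul
over~$C$. In particular, $C$ is Koszul if $C_+$ is Koszul over~$B$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the spectral sequence
$E^2_{p,q}=\Tor^C_p(H_q(B,C),M)\Longrightarrow H_{p+q}(B,M)$ in internal
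degrees $\le N$. In both cases $H_0(B,C)=\F_l$ in this range. Filtering
$H_q(B,C)$ by degree, we see that $E^2_{p,q}$ is built from subquotients
of $H_q(B,C)\ot H_p(C,M)$.

Part (1): for $q\ge1$ the space $H_q(B,C)=H_{q-1}(B,I)$ lives in
degree~$q$. Hence $E^2_{p,q}$ lives in degree $p+q+1$.

Part (2): the sequence $0\to C_+\to C\to\F_l\to0$ shows that $H_q(B,C)$
lives in degrees $\le q+1$. We prove by induction on $p$ that
$E^2_{p,0}=H_p(C,M)$ lives in degrees $\le p+1$. This is true of
$E^\infty_{p,0}$ by assumption. The differentials leaving $E_{p,0}$ land
in subquotients of $E^2_{p-r,r-1}$, $r\ge2$, which by induction live in
degrees $\le(p-r+1)+r$.
\end{proof}

\subsection{Exterior algebras}\label{exterior}
The homology of a $\La(V)$-module $M$ is computed by the Cartan complex
$\Gamma(V)\ot M$ (see~\cite{AHH}). Here $\Gamma(V)$ is the divided power
algebra, $\Gamma^i(V)$ has bidegree $(i,i)$, and
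$$
 d(\gamma\ot m)=\textstyle\sum_a\partial_a\gamma\ot v_am,
$$
where $\{v_a\}$ is a basis of $V$ and $\partial_a$ are the dual
derivations.

\begin{lem}
Let $W\to V$ be a linear map and $M$ a $\La(V)$-module. If
$H_{i,j}(\La(W),M)=0$ for $i+r<j\le N$, then the same holds for
$\La(V)$. The converse is true when $W\to V$ is surjective.
\end{lem}

\begin{proof}
If the map is surjective with kernel $W'$, the complex for $W$ is the
complex for $V$ tensored with $\Gamma(W')$. If it is injective with
complement $V'$, filter the complex for $V$ by the degree in
$\Gamma(V')$. The associated graded complex is the complex for $W$
tensored with $\Gamma(V')$. Every map is a composition of two maps of
these kinds.
\end{proof}

\subsection{Graphs without short cycles}\label{graphs}
Let $\Delta$ be a finite graph with no loops or multiple edges. Its
\emph{face ring} $\Phi$ is the quotient of the exterior algebra on the
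vertices by all monomials other than $1$, the vertices, and the edges
$vw$. For a set $Z$ of vertices, a \emph{$Z$-edge} is an edge with at
least one end in~$Z$. The ideal $\Phi_Z$ generated by $Z$ is spanned by
$Z$ and the $Z$-edges. The following is a relative and truncated version
of \cite[Proposition~1.7(2)]{Pos}.

\begin{lem}
Suppose that the $Z$-edges form no cycle of length $\le N$, and no path
of length $\le N$ joining two different vertices outside~$Z$. Then
$\Phi_Z$ is $N$-Koszul over $\La(\Phi_1)$.
\end{lem}

\begin{proof}
The Cartan complex is graded by the commutative monomials in the
vertices. A component of total degree $\le N$ depends only on the full
subgraph on the at most $N$ vertices involved. So we may assume that
$\Delta$ has at most $N$ vertices. Then the $Z$-edges form a forest, each
component of which has at most one vertex outside~$Z$.

If there are no $Z$-edges, $\Phi_Z$ lives in degree one and is Koszul.
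Otherwise the forest has a leaf $z\in Z$, and its edge $zy$ is the only
edge of $\Delta$ at~$z$. The span of $z$ and $zy$ is a submodule which is
free over $\La(y)$, hence Koszul by Lemma~\ref{exterior}. The quotient is
the analogous module for the graph with $z$ deleted. It is Koszul by
induction and the same lemma.
\end{proof}

\Section{Preliminaries on Valued Fields and Models}

\subsection{Discrete valuation fields}\label{dvf}
For $c\in A_1(E)$, let $\Ann_+(c,E)$ be the ideal of the elements of
$A_+(E)$ killed by~$c$; thus $\Ann_+(0,E)=A_+(E)$. Call an admissible
field $E$ \emph{good} if $A_+(E)$ is Koszul over $\La(E)$ and every
$\Ann_+(c,E)$ is Koszul over $A(E)$. For $c\ne0$ the ideal $\Ann_+(c,E)$
is the first syzygy of $cA(E)$. So $E$ is good exactly when it satisfies
the three conjectures.

Let $E$ be an admissible Henselian discrete valuation field with
uniformizer $\pi$ and residue field $\bar E$, where $\chr\bar E\ne l$.
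Then $A(E)=A(\bar E)\ot\La(\pi)$. We write $\ord\colon A_1(E)\to\F_l$
for the valuation, and call the elements of its kernel $A_1(\bar E)$
\emph{unramified}. If $c$ is ramified, then $A(E)$ is free over $\La(c)$,
so $\Ann_+(c,E)=cA(E)$ has a linear resolution with all maps equal
to~$c$. If $c$ is unramified, then $\Ann_+(c,E)$ contains
$\Ann_+(c,\bar E)\ot\La(\pi)$, with quotient $0$ for $c\ne0$ and
$\F_l\pi$ for $c=0$. Hence Module Koszulity Conjecture~1, and also
goodness, pass from $\bar E$ to~$E$, as in \cite[Section~3]{Pos}.

\subsection{Approximation}\label{approx}
We write $E_x$ for the Henselization of a field $E$ at a discrete
valuation~$x$, and $a_x$ for the image in $A(E_x)$ of $a\in A(E)$.

\begin{lem}
Let $S$ be a finite set of discrete valuations of an admissible
field~$E$, with good residue fields. Then for any $c\in A_1(E)$ the map
$$
 \Ann_+(c,E)\longrightarrow\textstyle\bigoplus_{x\in S}\Ann_+(c_x,E_x)
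$$
is surjective.
\end{lem}

\begin{proof}
Each map $A(E)\to A(E_x)$ is surjective, and each $\Ann_+(c_x,E_x)$ is
generated in degree one by~\ref{dvf}. So it suffices to treat degree one.
Represent $c$ by an element of $E^*$ and put $L=E[z]/(z^l-c)$. The
elements of $E^*$ or $E_x^*$ killed by $c$ are the norms from $L$ or
$L\ot_EE_x$, respectively. Now apply weak approximation in~$L$.
\end{proof}

Denote the kernel of this map by $I(E,S,c)$. We say that an admissible
field $k$ is \emph{good for curves} if all its finite extensions are good
and the following holds. For every function field $\kappa$ in one
variable over~$k$ and every finite set $S$ of places of $\kappa/k$, the
module $I(\kappa,S,0)$ is Koszul over $\La(\kappa)$, and all the modules
$I(\kappa,S,c)$ are Koszul over $A(\kappa)$. Taking $S=\varnothing$, we
see that such fields $\kappa$ are good.

\subsection{Models}\label{models}
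Let $R$ be an excellent Henselian local domain whose residue field $k$ is
good for curves. Let $F\supset R$ be a field of one of two kinds:
\begin{itemize}
\item[(a)] $R$ is a discrete valuation ring, and $F$ is a function field
in one variable over its fraction field;
\item[(b)] $\dim R=2$, and $F$ is finite over the fraction field of~$R$.
\end{itemize}
A \emph{model} of $F$ is a regular integral scheme $X$, projective
over~$R$, with function field~$F$, whose reduced closed fiber $X_0$ is a
curve. Models exist, and any divisor on a model acquires simple normal
crossings after finitely many blow-ups of closed points~\cite{Lip}.

The curve $X_0$ is connected. Its components $v$ are the \emph{vertical}
prime divisors; their function fields $\kappa_v$ are function fields in
one variable over~$k$. Any other prime divisor is \emph{horizontal}. It
is finite over $R$, hence is the spectrum of a Henselian local domain and
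meets $X_0$ in one point.

Let $D\supset X_0$ be a divisor with simple normal crossings. Let $P$ be
a \emph{crossing point}, that is, a point on two components of~$D$, with
local equations $s$, $t$ and residue field~$k_P$. By absolute
purity~\cite{Fuj}, the \'etale cohomology of $\cO^h_{X,P}[1/st]$ with
coefficients in $\Z/l$ is
$$
 A(P)=A(k_P)\ot\La(s,t).
$$
Comparing this with~\ref{dvf}, we get three facts. All the maps in them
are compatible with restriction from $X\setminus D$.
\begin{itemize}
\item[(P1)] Suppose $s=0$ is a vertical divisor~$v$. Let $\kappa_{v,P}$
be the Henselization of $\kappa_v$ at~$P$, and $F_{v,P}$ the unramified
extension of $F_v$ with this residue field. Then
$A(P)\simeq A(F_{v,P})=A(\kappa_{v,P})\ot\La(s)$. This gives a surjective
restriction map $A(F_v)\to A(P)$.
\item[(P2)] If $t=0$ is a horizontal divisor $x$, then
$A(P)\simeq A(F_x)$.
\item[(P3)] Perform a sequence of blow-ups of crossing points. For any
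new component $u$ over $P$, the restriction to $A(F_u)$ factors through
$A(P)$. For any crossing point $P'$ over~$P$, one has
$A(P)\simeq A(P')$.
\end{itemize}

\subsection{The algebra of a model}\label{algebra}
Assume that two components of $X_0$ meet in at most one point, and let
$\Delta$ be the dual graph of~$X_0$. We identify its edges $e$ with the
nodes of~$X_0$. Fix a uniformizer $\pi_v$ of each~$F_v$.

Through every closed point of $X_0$ which is not a crossing point of~$D$,
choose a horizontal prime divisor transversal to~$X_0$. Let $D'$ run over
the unions of $D$ with finitely many of these divisors, and put
$$
 \cA=\varinjlim\nolimits_{D'}H^*(X\setminus D',\Z/l).
$$
There are morphisms $H^*(X\setminus D,\Z/l)\to\cA\to A(F)$. We write
$a_v\in A(F_v)$ and $a_e\in A(e)$ for the restrictions of $a\in\cA$.

\begin{lem}
Let $e$ be an edge at a vertex $v$, and let $c_v\in A_1(F_v)$ be
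unramified, with image $c_e$ in $A(e)$. Let $b\in A(e)$ be homogeneous of
positive degree with $c_eb=0$. If $\deg b=1$, assume that $\ord_vb=0$.
Then some $a\in A(F_v)$ with $c_va=0$ restricts to $b$ at~$e$ and to zero
at all other edges at~$v$.
\end{lem}

\begin{proof}
The conditions mean that $b\in\Ann_+(c_e,\kappa_{v,e})\ot\La(\pi_v)$.
Apply Lemma~\ref{approx} to the field $\kappa_v$.
\end{proof}

We call $a$ a \emph{prolongation} of $b$ to~$v$. For a connected full
subgraph $T\subset\Delta$, let $\cA(T)$ be the kernel of the difference
of restrictions
\begin{equation}\label{difference}
 \textstyle\bigoplus_{v\in T}A(F_v)\longrightarrow
 \bigoplus_{e\subset T}A(e).
\end{equation}
It is the algebra of \emph{compatible families} $(a_v)_{v\in T}$. The
map~\eqref{difference} is surjective in positive degrees. Indeed, for
$e=vw$ any element of $A(e)$ of degree $\ge2$ can be prolonged to~$v$
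(take $c_v=0$). An element of degree one is the sum of one with
$\ord_v=0$ and one with $\ord_w=0$, which can be prolonged to $v$ and to
$w$, respectively.

\begin{prop}
There is an exact sequence
$0\to H^1(\Delta,\F_l)\to\cA\to\cA(\Delta)\to0$, in which
$H^1(\Delta,\F_l)$ has degree one. In particular, $\cA$ is
supercommutative, and an element of degree $\ge2$ vanishes if all its
restrictions $a_v$ do.
\end{prop}

\begin{proof}
Let $j\colon U=X\setminus D'\to X$ be the inclusion and
$\cK=(Rj_*\Z/l)|_{X_0}$. By proper base change,
$R\Gamma(U,\Z/l)=R\Gamma(X_0,\cK)$. Localization on the curve $X_0$ gives
a distinguished triangle
$$
 R\Gamma(U,\Z/l)\longrightarrow\textstyle\bigoplus_vR\Gamma(F_v,\Z/l)
 \longrightarrow\bigoplus_PR\Gamma_P(X_0,\cK)[1],
$$
where $P$ runs over the closed points. By excision, the term at $P$ is
the cone of
$$
 R\Gamma(\cO^h_{X,P}\times_XU,\Z/l)\longrightarrow
 \textstyle\bigoplus_{v\ni P}R\Gamma(F_{v,P},\Z/l).
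$$
Suppose $P$ is a crossing point of $D'$. By (P1), this cone is acyclic if
$P$ lies on one vertical component, and has cohomology $A(P)$ if $P$ is a
node. Every $P$ is a crossing point for large~$D'$. So in the limit we
get a long exact sequence relating $\cA$ to the map~\eqref{difference}
for $T=\Delta$. That map is surjective in positive degrees. In degree
zero it is the cochain complex of the connected graph~$\Delta$.
\end{proof}

\Section{Koszulity for Higher Local Fields}

In this section $p=l$. For a module $M$ over an exterior algebra, write
$\reg M\le r$ if $H_{i,j}$ vanishes for $j>i+r$. Given an exact sequence
$0\to M'\to M\to M''\to0$, one has
$$
 \reg M'\le\max(\reg M,\,\reg M''+1),\qquad
 \reg M''\le\max(\reg M,\,\reg M'-1).
$$
Thus $A_+(E)$ is Koszul over $\La(E)$ if and only if $\reg A(E)\le1$.

Let $k$ be a field of characteristic $p$. Its algebra of absolute
differential forms $\Omega$ is a $\La(k)$-module via $\dlog$. Let
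$\Omega_{\mathrm{cl}}$ be the submodule of closed forms. The theorem of
Bloch, Gabber and Kato \cite[Theorem~2.1]{BK} provides an exact sequence
of $\La(k)$-modules
\begin{equation}\label{bgk}
 0\longrightarrow A(k)\longrightarrow\Omega
 \overset{\wp}\longrightarrow\Omega/d\Omega\longrightarrow Q
 \longrightarrow0.
\end{equation}
Here $Q$ is defined as the cokernel, and $\wp=C^{-1}-1$, where $C^{-1}$
is the inverse Cartier operator. That is, $\wp$ sends
$a\dlog b_1\cdots\dlog b_n$ to $(a^p-a)\dlog b_1\cdots\dlog b_n$.

\begin{lem}
The modules $\Omega$, $\Omega/d\Omega$, and
$\Omega/\Omega_{\mathrm{cl}}$ have regularity $\le0$ over the exterior
algebra on any $p$-basis of~$k$, and hence over $\La(k)$. If $Q=0$, then
$\reg A(k)\le1$. If $\reg A(k)\le1$, then $\reg Q\le0$.
\end{lem}

\begin{proof}
Let $W\subset A_1(k)$ be the span of a $p$-basis $\{t_a\}$. Then
$\Omega=\bigoplus_{\alpha\in W}k^pt^\alpha\ot\La(W)$, and $d$ acts on the
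summand indexed by $\alpha$ as multiplication by~$\alpha$. So each of the
three modules is a direct sum of copies of $\La(W)$ and of its quotients
$\La(W)/(\alpha)$, all of which have linear resolutions. Apply
Lemma~\ref{exterior}. The last two assertions follow from~\eqref{bgk}.
\end{proof}

\begin{thm}
Let $K$ be a complete discrete valuation field with residue field $k$ of
characteristic~$p$. Assume that $K$ is admissible, or that $K=k((t))$
and $[k:k^p]<\infty$. If $\reg A(k)\le1$, then $\reg A(K)\le1$.
\end{thm}

\begin{proof}
Let $K$ be admissible, with uniformizer $\pi$, primitive $p$-th root of
unity~$\zeta$, and absolute ramification index~$e$. Put $e'=pe/(p-1)$.
Let $U^0=A(K)$, and for $m\ge1$ let $U^m$ be the ideal generated by the
classes of $1+\pi^m\cO_K$. By the theorem of Kato and Bloch--Kato
(\cite[Theorem~2]{Kato}, \cite[Sections~4--5]{BK}; see also~\cite{Nak}),
one has $U^m=0$ for $m>e'$, and
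$$
 U^m/U^{m+1}\simeq
 \begin{cases}
  A(k)\ot\La(\pi), & m=0,\\
  \Omega(-1), & 0<m<e',\ p\nmid m,\\
  (\Omega/\Omega_{\mathrm{cl}})(-1)\ot\La(\pi), & 0<m<e',\ p\mid m,\\
  Q(-1)\ot\La(\pi), & m=e'.
 \end{cases}
$$
Here $(-1)$ raises degrees by one. For $m>0$ the form
$a\dlog b_1\cdots\dlog b_n$ corresponds to the symbol
$\{1+\pi^m\tilde a,\tilde b_1,\dots,\tilde b_n\}$, where tildes denote
arbitrary lifts, and $\pi^m$ is replaced by $(\zeta-1)^p$ for $m=e'$.

Choose a space $W\subset A_1(K)$ of classes of units mapping
isomorphically onto $A_1(k)$. The isomorphisms above are linear over
$\La(W)\simeq\La(k)$, and over $\La(W)\ot\La(\pi)$ wherever $\La(\pi)$
appears. By the Lemma, every quotient $U^m/U^{m+1}$ has regularity $\le1$
over one of these algebras. By Lemma~\ref{exterior}, the same is true
over $\La(K)$.

Now let $K=k((t))$. Adjoining $t$ to a $p$-basis of $k$ gives a $p$-basis
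of~$K$. The decomposition $K=t^{-1}k[t^{-1}]\oplus k\oplus tk[[t]]$ of
coefficients splits the map $\wp$ for $K$ into a direct sum of three maps
of modules over $\La(k)\ot\La(t)$. By the Lemma, their sources and
targets have regularity $\le0$.

The first map is injective, because $C^{-1}$ is injective and multiplies
exponents of $t$ by~$p$. The second has kernel $A(k)\ot\La(t)$. The third
is surjective, because $a\mapsto a^p-a$ is surjective on $tk[[t]]$. So
all three kernels have regularity $\le1$, and Lemma~\ref{exterior}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
For a finite field $k_0$, the module $A_+(k_0)$ lives in degree one, so
it is Koszul. If $K=k_n$ is admissible or has characteristic~$l$, then
the same holds for every~$k_i$. We pass from $k_{i-1}$ to $k_i$ by the
Theorem when $\chr k_{i-1}=l$, and by~\ref{dvf} otherwise.

A separably closed field $k$ has $Q=0$ if $\chr k=l$, and $A_+(k)=0$
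otherwise. So the same step applies to it. In all cases the algebra is
Koszul by Lemma~\ref{change}(2).
\end{proof}

\Section{Curves over Finite and PAC Fields}\label{base}

\begin{thm}
An admissible field $k$ which is finite, or perfect and PAC, is good for
curves.
\end{thm}

\begin{proof}
Finite extensions of $k$ have cohomological dimension $\le1$. So they are
good, and the norm maps between them are surjective. Let $\kappa$ be a
function field in one variable over~$k$. Then $A_n(\kappa)=0$ for
$n\ge3$. A Brauer class over a finite extension of $\kappa$ which
vanishes at all places is zero; this is classical for finite~$k$, and is
Efrat's theorem~\cite{Ef} for PAC fields.

Assume first that $S$ contains all places at which $c$ is ramified. We
claim that $M=I(\kappa,S,c)$ is Koszul over $\La(V)$, where
$V=A_1(\kappa)$. As $M=M_1\oplus M_2$, this means that the maps
$d\colon\Gamma^{i+1}(V)\ot M_1\to\Gamma^i(V)\ot M_2$ are surjective. Fix
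a finite-dimensional subspace $V_0\subset V$ containing~$c$. We must show
that the image of $d$ contains $\Gamma^i(V_0)\ot M_2$.

Let $S'$ be the union of $S$ with the set of places where some element of
$V_0$ is ramified, and put $M'=I(\kappa,S',c)$. By Lemma~\ref{approx},
$$
 M/M'=\textstyle\bigoplus_{x\in S'\setminus S}\Ann_+(c_x,\kappa_x).
$$
For $x\in S'\setminus S$, choose $v\in V_0$ ramified at~$x$, and let
$k_x$ be the residue field. The summand at $x$ is $A_1(k_x)\ot\La(v)$,
plus $\F_lv$ if $c_x=0$. It is Koszul over $\La(v)$, hence over
$\La(V_0)$. Therefore every element of $\Gamma^i(V_0)\ot M_2$ is
congruent modulo the image of $d$ to an element of
$\Gamma^i(V_0)\ot M'_2$.

Let $0\ne\beta\in M'_2$. There are finitely many places $q$ with
$\beta_q\ne0$, none of them in~$S'$. At each of them write
$\beta_q=\pi_qu_q$ with $u_q\in A_1(k_q)$. The extension
$L=\kappa(\sqrt[l]{V_0})$ is unramified at these places. By weak
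approximation and surjectivity of the residual norms, there is a norm $n$
from $L$ with $n_x=0$ for $x\in S'$ and $n_q=u_q$ for all~$q$. Then
$nV_0=0$, so $n\in M_1$.

Over $\kappa(\sqrt[l]{n})$ the class $\beta$ vanishes at all places, so
it vanishes. Hence $\beta=fn$ for some $f\in V$. Since $nV_0=0$, for any
$\gamma\in\Gamma^i(V_0)$ we have $d(\gamma f\ot n)=\gamma\ot\beta$. This
proves the claim.

The claim covers $c=0$. By Lemma~\ref{change}(2), the modules in the
claim are Koszul over $A(\kappa)$ as well. For general $S$ and $c$, let
$S_1$ be the union of $S$ with the set of places where $c$ is ramified.
The quotient $I(\kappa,S,c)/I(\kappa,S_1,c)$ is a sum of modules
$\Ann_+(c_x,\kappa_x)$. Each is Koszul over $A(\kappa_x)$ by~\ref{dvf}.
The kernel $I(\kappa,\{x\},0)$ of $A(\kappa)\to A(\kappa_x)$ is Koszul,
so they are Koszul over $A(\kappa)$ by Lemma~\ref{change}(1).
\end{proof}

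\Section{Ideals in the Algebra of a Model}

We keep the notation of~\ref{algebra}. Let $\Phi$ be the face ring
of~$\Delta$, and $S_v$ the set of nodes on a component~$v$.

\subsection{A filtration}\label{filtration}
The quotient of $A(F_v)$ by the ideal generated by $A_+(\kappa_v)$ is
$\La(v)$. For $e=vw$, the quotient of $A(e)$ by the ideal generated by
$A_+(k_e)$ is $\La(v,w)$. In both cases a vertex stands for the class of
its local equation. An element of $\Phi$ is the same thing as a
collection of elements of all these algebras, compatible under the
projections $\La(v,w)\to\La(v)$. We thus get a morphism of algebras
$\partial\colon\cA\to\Phi$, given in degree one by
$\partial a=\sum_v\ord_v(a)\,v$.

Let $c\in\cA_1$, and let $Y$ be a set of vertices along which $c$ is
unramified. Consider the ideal
$$
 M(Y,c)=\{\,a\in\cA_+\mid ca=0,\ a_v=0\text{ for all }v\notin Y\,\}.
$$
Let $Z$ be the set of the vertices $v\in Y$ such that $c_v=0$ and all
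neighbors of $v$ belong to~$Y$. Call the pair $(Y,c)$ \emph{$N$-sparse}
if
\begin{itemize}
\item[(i)] every edge $e$ with $c_e=0$ and both ends in $Y$ is a
$Z$-edge, and
\item[(ii)] the set $Z$ satisfies the hypothesis of Lemma~\ref{graphs}.
\end{itemize}

\begin{prop}
The map $\partial$ is surjective. If \textup{(i)} holds, then $M(Y,c)$
has a filtration by ideals of $\cA$ with the successive quotients
\begin{itemize}
\item[(a)] $H^1(\Delta,\F_l)$;
\item[(b)] $\bigoplus_{v\in Y}I(\kappa_v,S_v,c_v)\ot\La(\pi_v)$;
\item[(c)] $\bigoplus_e\Ann_+(c_e,k_e)\ot\La(s,t)$, where $e$ runs over
the edges with both ends in~$Y$;
\item[(d)] $\Phi_Z$.
\end{itemize}
The algebra $\cA$ acts on them through $\F_l$, $A(F_v)$, $A(e)$, and
$\Phi$, respectively.
\end{prop}

\begin{proof}
By Proposition~\ref{algebra}, $M(Y,c)$ contains $H^1(\Delta,\F_l)$. The
quotient consists of the compatible families $(a_v)$ of positive degree
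with $c_va_v=0$ for all $v$ and $a_v=0$ for $v\notin Y$.

For $z\in Z$, define such a family as follows. Take $\pi_z$ at~$z$. At
each neighbor $w$, take a prolongation of the restriction of $\pi_z$ to
the edge $zw$. Take zero elsewhere. This gives an element
$\theta_z\in M(Y,c)$ with $\partial\theta_z=z$. When $c=0$ and $Y$
consists of all vertices, so does $Z$; hence $\partial$ is surjective. In
general it follows that $\partial M(Y,c)\supset\Phi_Z$.

Conversely, let $a\in M(Y,c)$. Suppose that $\deg a=1$ and
$\ord_va\ne0$. Then $v\in Y$, and $c_va_v=0$ forces $c_v=0$. Also
$a_e\ne0$ for every edge $e$ at~$v$, so all neighbors of $v$ are in~$Y$.
Thus $v\in Z$. Suppose next that $\deg a=2$ and an edge $e$ occurs in
$\partial a$. Then both ends of $e$ are in~$Y$, so $c_e\in A_1(k_e)$. The
coefficient of $st$ in $c_ea_e=0$ shows that $c_e=0$, and $e$ is a
$Z$-edge by~(i). So $\partial M(Y,c)=\Phi_Z$.

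If $a\in M(Y,c)$ and $\partial a=0$, then each $a_e$ lies in
$A_+(k_e)\ot\La(s,t)$ and is killed by~$c_e$. It vanishes unless both
ends of $e$ are in~$Y$. This defines a map to the module~(c). It is
surjective, because an element of one summand can be prolonged to both
ends of its edge and extended by zero.

Finally, $\partial a$ and all the $a_e$ vanish exactly when each $a_v$
lies in $I(\kappa_v,S_v,c_v)\ot\La(\pi_v)$. Such components can be chosen
independently of each other, which gives~(b).
\end{proof}

\subsection{Restriction to subgraphs}\label{restriction}

\begin{lem}
Let $T$ be a connected full subgraph such that no vertex outside $T$ is
adjacent to two vertices of~$T$. Then the map $\cA\to\cA(T)$ is
surjective.
\end{lem}

\begin{proof}
Let $a\in\cA(T)$ be homogeneous of positive degree. For each neighbor $w$
of~$T$, let $e(w)$ be the edge joining $w$ to~$T$. If $\deg a=1$,
subtract from $a$ the restriction of an element of $\cA_1$ with suitable
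orders along the vertices~$w$, which exists since $\partial$ is
surjective. So we may assume that $\ord_wa_{e(w)}=0$ for all~$w$. Now
prolong $a_{e(w)}$ to $w$ for every~$w$, and extend by zero.
\end{proof}

In particular, $\cA$ maps onto every $A(F_v)$, and hence onto every
$A(e)$.

\begin{cor}
If $(Y,0)$ is $N$-sparse, then $M(Y,0)$ is $N$-Koszul over
$\La(\cA_1)$.
\end{cor}

\begin{proof}
The quotient (a) lives in degree one. As $k$ is good for curves, the
summands of (b) and (c) are Koszul over the exterior algebras on
$A_1(F_v)$ and $A_1(e)$. The quotient (d) is $N$-Koszul over
$\La(\Phi_1)$ by Lemma~\ref{graphs}. Since $\cA_1$ maps onto each of
these spaces, Lemma~\ref{exterior} applies.
\end{proof}

\Section{Koszulity for Semi-Global Fields}

Let $R$, $k$, and $F$ be as in~\ref{models}; recall that $k$ is good for
curves. In case~(a), let $S$ be a finite set of places of $F$ over the
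fraction field of~$R$, viewed as horizontal divisors. In case~(b), let
$S=\varnothing$.

\begin{thm}
The module $I(F,S,0)$ is Koszul over $\La(F)$. For every $c\in A_1(F)$,
the module $I(F,S,c)$ is Koszul over $A(F)$.
\end{thm}

\begin{proof}
Let $\xi$ be a homology class of one of these modules, of homological
degree $i$ and internal degree $N>i+1$. We show that $\xi=0$.

\medskip\noindent\emph{Step 1: the model.}
Represent $\xi$ by a cycle in the Cartan complex or in the bar complex,
respectively. The cycle involves finitely many cohomology classes, and
finitely many relations among them. So there are a model $X$ and a
divisor $D\supset X_0\cup S$ such that $c$ and the cycle are defined over
$U=X\setminus D$. The module entries of the cycle are then classes on $U$
which are killed by $c$ and vanish in $A(F_x)$ for $x\in S$.

Blowing up closed points does not change~$U$. So we may assume that $D$
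has simple normal crossings and that the dual graph has no multiple
edges. For each $x\in S$, blow up the point $P_x$ where $x$ meets~$X_0$.
This adds a leaf $z_x$ to the graph. Call the resulting graph $\Delta_0$,
and its vertices \emph{original}.

Blowing up a node $vw$ subdivides the edge by a vertex along which $c$
has order $\ord_vc+\ord_wc$. Repeatedly blowing up the node on $v$
produces the orders $m\ord_vc+\ord_wc$, $m\ge1$. If $\ord_vc\ne0$, one of
these is zero in~$\F_l$. The case $\ord_wc\ne0$ is symmetric, and if both
orders vanish, then so do all the new ones. So we can subdivide every
edge of $\Delta_0$ into a \emph{chain} with more than $N$ interior
vertices, along at least one of which $c$ is unramified. Let $\Delta$ be
the graph of this model and $\cA$ its algebra. Note that $\Delta$ has no
cycles of length $\le N$.

Call a chain \emph{split} if $c$ vanishes at the node of $\Delta_0$ it
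came from. By (P3), an edge $e$ of $\Delta$ has $c_e=0$ exactly when its
chain is split, and $c_v=0$ at all interior vertices of a split chain.

For $x\in S$, choose an interior vertex $u_x$ of the chain ending at
$z_x$ along which $c$ is unramified. If this chain is split, take the
vertex next to~$z_x$. Let $W$ consist of the vertices lying beyond the
$u_x$ on these chains, including the leaves~$z_x$. Put
$$
 M=\{\,a\in\cA_+\mid ca=0,\ a_w=0\text{ for all }w\in W\,\}.
$$
Every vertex of $W$ lies over some $P_x$. By (P2) and (P3), the module
entries of our cycle therefore belong to~$M$. The divisor $x$ crosses
$z_x$, so by (P1) and (P2) the map $\cA\to A(F)$ sends $M$ into
$I(F,S,c)$. Hence it suffices to show that $M$ is $N$-Koszul over
$\La(\cA_1)$ when $c=0$, and over $\cA$ in general.

\medskip\noindent\emph{Step 2: small subgraphs.}
The \emph{open star} of an original vertex $o$ consists of $o$ and the
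interior vertices of the chains issuing from it. Call a connected full
subgraph $T$ \emph{small} if it lies in an open star. Such a subgraph is
a tree, and every single vertex is small.

The graph $\Delta_0$ has no cycles of length $\le2$. So any cycle in
$\Delta$ contains a whole chain which does not issue from~$o$, and is
therefore disjoint from~$T$. It follows that no vertex outside $T$ is
adjacent to two vertices of~$T$. It also follows that a path outside $T$
joining two different neighbors of $T$ has length $>N$. Thus
$\cA\to\cA(T)$ is surjective by Lemma~\ref{restriction}, and the pair
$(\Delta\setminus T,0)$ is $N$-sparse. By Corollary~\ref{restriction},
the kernel $M(\Delta\setminus T,0)$ of this map is $N$-Koszul over
$\La(\cA_1)$. So is $\cA_+=M(\Delta,0)$. Now Lemma~\ref{change} gives:
\begin{itemize}
\item[($*$)] an $\cA$-module is $N$-Koszul over $\cA$ if it is
$N$-Koszul over $\La(\cA_1)$, or if it comes from a Koszul module over
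$\cA(T)$ with $T$ small.
\end{itemize}

\medskip\noindent\emph{Step 3: the unramified part.}
Let $Y$ be the set of the vertices outside $W$ along which $c$ is
unramified, and let $Z$ be as in~\ref{filtration}. All $Z$-edges lie on
split chains. Along a split chain $c$ is unramified at every vertex,
including the ends. So every interior vertex of such a chain belongs
to~$Z$, except $u_x$ if the chain ends at~$z_x$. This gives
condition~(i). A vertex outside $Z$ lying on a $Z$-edge is an original
vertex other than the $z_x$, or one of the~$u_x$. Any two such vertices
are at distance $>N$. This gives~(ii), so $(Y,c)$ is $N$-sparse.

If $c=0$, then $M=M(Y,0)$ is $N$-Koszul over $\La(\cA_1)$ by
Corollary~\ref{restriction}. This proves the first assertion.

For general $c$, we check that the four quotients of $M(Y,c)$ in
Proposition~\ref{filtration} are $N$-Koszul over~$\cA$. The quotients (a)
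and (d) are $N$-Koszul over $\La(\cA_1)$, as in the proof of
Corollary~\ref{restriction}. The summands of (b) are Koszul over
$A(F_v)$, since $k$ is good for curves. The summand of (c) at an edge
$e=vw$ is Koszul over $A(e)$. The kernel of $A(F_v)\to A(e)$ is the
Koszul module $I(\kappa_v,\{e\},0)\ot\La(\pi_v)$, so this summand is
Koszul over $A(F_v)$ by Lemma~\ref{change}(1). In all cases ($*$)
applies. Hence $M(Y,c)$ is $N$-Koszul over~$\cA$.

\medskip\noindent\emph{Step 4: the ramified part.}
Let $T_1,\dots,T_m$ be the connected components of the full subgraph on
the vertices outside $Y\cup W$. They are small, since every chain has an
interior vertex in~$Y$. Their neighbors belong to~$Y$, since the only
neighbors of $W$ are the vertices $u_x\in Y$.

Let $T$ be one of the $T_j$. As $T$ is a tree, the
map~\eqref{difference} is surjective in all degrees. The class $c$ is
ramified along every vertex of~$T$, so the source and the target of this
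map are free over $\La(c)$. Multiplication by $c$ is thus an exact
differential on both of them, and hence on $\cA(T)$. So the annihilator
of $c$ in $\cA(T)$ is $c\cA(T)$, and this ideal has a linear resolution
over $\cA(T)$ with all maps equal to~$c$. By ($*$) it is $N$-Koszul
over~$\cA$.

Restriction defines a sequence
$$
 0\longrightarrow M(Y,c)\longrightarrow M\longrightarrow
 \textstyle\bigoplus_j c\,\cA(T_j)\longrightarrow0,
$$
which is exact except possibly on the right. The algebra $\cA$ maps onto
each $\cA(T_j)$. So it remains to find an element of $M$ equal to $c$ on
a given $T_j$ and to zero on the other components. Let $e$ be an edge
joining $T_j$ to a neighbor~$w$. Then $\ord_wc_e=0$ and $c_e^2=0$, so
$c_e$ can be prolonged to~$w$. Take $c$ on $T_j$, these prolongations at
its neighbors, and zero elsewhere. This is the required element.

Thus $M$ is an extension of $N$-Koszul $\cA$-modules, and $\xi=0$.
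\end{proof}

\begin{proof}[Proof of Theorem B]
Passing to a filtered colimit, we may assume that $F$ is finite over the
field in (1) or~(2). Adjoin the required root of unity to $K$, or to the
local domain, inside~$F$. This replaces $k_0$ by a finite extension,
which is again finite, or perfect and PAC. So we may assume that all the
fields $k_0,\dots,k_n=K$ are admissible.

The field $k_0$ is good for curves by Section~\ref{base}. Suppose that
$k_{i-1}$ is good for curves. Then the finite extensions of $k_i$ are
good by~\ref{dvf}, and case~(a) of the Theorem shows that $k_i$ is good
for curves. By induction, $K$ is good for curves. This proves that $F$ is
good in case~(1). Case~(2) is case~(b) of the Theorem.
\end{proof}

\end{document}
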